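\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Random flights with Dirichlet displacements\\ and Newton's shell theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random flights in $\mathbb{R}^d$ with uniform directions and Dirichlet step lengths, of parameter $d-1$ or $\frac d2-1$, are considered. Their position at time $t$ is known to have a density proportional to a power of $c^2t^2-\|\underline{\bf x}_d\|^2$. The existing derivations rest on convolution formulas for Bessel functions or on a quadratic transformation of the hypergeometric function.

A short proof is given, for all dimensions and all numbers of steps, in which neither kind of function occurs. The first law is obtained by splitting each step into two Gamma variables. The second is obtained from the fact that a uniform spherical shell has constant potential in its interior. The characteristic functions, the projections and the unconditional distributions follow.
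\\

{\it Key words: Dirichlet distributions, Gamma distributions, mean value property, Newtonian potential, random flights, uniform law on the sphere.}
\end{abstract}

\section{Introduction}

Pearson (1905) asked where a walker is to be found after a given number of straight steps taken in random directions. For steps of fixed length the answer is an integral of a product of Bessel functions, which in general has no elementary form. Random lengths can make the problem easier. When the direction changes at the events of a Poisson process, the law of the position was found by Stadje (1987) in the plane and by Orsingher and De Gregorio (2007) in $\mathbb{R}^4$.

Le Ca\"er (2010) and De Gregorio and Orsingher (2012) reached every dimension by giving the step lengths a Dirichlet distribution whose parameter depends on the dimension. Both papers compute the characteristic function one step at a time, by means of two tabulated convolution formulas for Bessel functions. De Gregorio and Orsingher then invert it with a third Bessel integral. Le Ca\"er recognizes it as the characteristic function of a projection of the uniform law on a sphere of higher dimension.

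The simplest earlier proof that we know is due to Letac and Piccioni (2014). They replace the Fourier transform by a Stieltjes-type transform, which factorizes over the steps. They write each factor as a hypergeometric function, evaluate it by a quadratic transformation, and expand the product again to find the moments of the distance from the origin. Homei (2016) treated the corresponding averages of Beta variables on an interval. In one case he used a decomposition into Gamma variables, and in the other a tabulated transform of the symmetric Beta law (on this transform see also Demni, 2009).

The motion is defined as follows. A particle leaves the origin of $\mathbb{R}^d$ with speed $c>0$ and changes direction $n\geq1$ times during $[0,t]$. Its directions $\underline{\bf U}_1,\dots,\underline{\bf U}_{n+1}$ are independent and uniform on the unit sphere. The times $\tau_1,\dots,\tau_{n+1}$ spent along them add up to $t$, are independent of the directions, and have the rescaled Dirichlet density
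\begin{equation}\label{dirichlet}
f(\tau_1,\dots,\tau_n)=\frac{\Gamma((n+1)q)}{(\Gamma(q))^{n+1}\,t^{(n+1)q-1}}\prod_{j=1}^{n+1}\tau_j^{q-1},\qquad \tau_1,\dots,\tau_{n+1}>0.
\end{equation}
The position at time $t$ is
\begin{equation}\label{position}
c\sum_{j=1}^{n+1}\tau_j\underline{\bf U}_j .
\end{equation}
It is denoted by $\underline{\bf X}_d(t)$ when $q=d-1$, $d\geq2$, and by $\underline{\bf Y}_d(t)$ when $q=\frac d2-1$, $d\geq 3$. To each flight we attach the integer
\begin{equation}\label{N}
N=\begin{cases}(n+1)(d-1)+1&\text{for }\underline{\bf X}_d(t),\\ (n+1)(d-2)+2&\text{for }\underline{\bf Y}_d(t).\end{cases}
\end{equation}
The main result of De Gregorio and Orsingher (2012), their Theorem 2, says that in both cases the position has density
\begin{equation}\label{common}
\frac{\Gamma(\frac N2)}{\Gamma(\frac{N-d}2)}\,\frac{(c^2t^2-\|\underline{\bf x}_d\|^2)^{\frac{N-d}2-1}}{\pi^{d/2}(ct)^{N-2}},\qquad \|\underline{\bf x}_d\|<ct.
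\end{equation}
Our purpose is to prove this with almost no calculation.

The point of the proof is the meaning of the parameter $q=\frac d2-1$. It is the exponent for which $(\|\underline{\bf x}_d\|^2)^{-q}$ is the Newtonian kernel of $\mathbb{R}^d$. Newton's shell theorem in $\mathbb{R}^d$ then says that the transform of each step, suitably parametrized, equals $1$. Hence the transform of the whole flight equals $1$. The same theorem in $\mathbb{R}^N$ says that the transform of \eqref{common} equals $1$ as well, so the two laws coincide. To our knowledge this argument has not been used for random flights. The case $q=d-1$ needs no Stieltjes transform at all, because after projection on a line it becomes the additivity of Gamma variables.

Three ideas are borrowed. The description of \eqref{common} through a sphere in $\mathbb{R}^N$ is Le Ca\"er's. The Gamma decomposition is the one in Homei (2016), and the property of Dirichlet laws behind it is already in Sethuraman (1994). Factorizing a Stieltjes-type transform and concluding by moments is the scheme of Letac and Piccioni (2014). The factorization itself goes back to Watson (1956); see Pitman (2018).

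Section 2 contains the proof and its immediate consequences. In Section 3 the number of changes of direction is made random.

\section{Exact distributions of the flights in $\mathbb{R}^d$}

We write $\underline{\bf U}^{(k)}$ for a uniform point on the unit sphere of $\mathbb{R}^k$ and $V^{(k)}$ for its first coordinate. A $Gamma(a)$ variable has density $x^{a-1}e^{-x}/\Gamma(a)$ on $(0,\infty)$. Three textbook facts will be used.

\medskip
(a) {\it Gamma variables.} If $G_1,\dots,G_k$ are independent and $G_j$ is $Gamma(a_j)$, then their sum $G$ is $Gamma(a_1+\cdots+a_k)$. It is independent of $(G_1/G,\dots,G_k/G)$, which is Dirichlet with parameters $a_1,\dots,a_k$. Moreover $E\,e^{sG_j}=(1-s)^{-a_j}$ for $s<1$.

\medskip
(b) {\it Projections of the sphere.} Realize $\underline{\bf U}^{(k)}$ as a standard Gaussian vector divided by its norm, and let $1\leq m<k$. Its first $m$ coordinates form an isotropic vector, whose squared norm is $Beta(\frac m2,\frac{k-m}2)$ by (a). In polar coordinates this means that the vector has density
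\begin{equation}\label{proj}
\frac{\Gamma(\frac k2)}{\pi^{m/2}\Gamma(\frac{k-m}2)}\,(1-\|\underline{\bf x}_m\|^2)^{\frac{k-m}2-1},\qquad\|\underline{\bf x}_m\|<1.
\end{equation}
For $m=1$ we see that $\frac12(1+V^{(k)})$ is $Beta(\frac{k-1}2,\frac{k-1}2)$, that is
\begin{equation}\label{split}
V^{(k)}\overset{\rm law}{=}\frac{A-B}{A+B},\qquad A,B\text{ independent }Gamma(\tfrac{k-1}2).
\end{equation}

\medskip
(c) {\it Newton's shell theorem.} Let $k\geq3$ and $\underline{\bf e}=(1,0,\dots,0)\in\mathbb{R}^k$. The function $\|\underline{\bf e}-\underline{\bf x}_k\|^{2-k}$ is harmonic for $\|\underline{\bf x}_k\|<1$ and equals $1$ at the origin. By the mean value property (Axler {\it et al.}, 2001, Chapter 1), its average over the sphere $\|\underline{\bf x}_k\|=r$ is $1$ for $r<1$. Since $\|\underline{\bf e}-r\underline{\bf U}^{(k)}\|^2=1-2rV^{(k)}+r^2$, this reads
\begin{equation}\label{newton}
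E\left(1-2rV^{(k)}+r^2\right)^{-(\frac k2-1)}=1,\qquad 0\leq r<1.
\end{equation}

\begin{theorem}\label{main}
Let $n\geq1$ and let $N$ be given by \eqref{N}. Each flight is distributed as the vector of the first $d$ coordinates of $ct\,\underline{\bf U}^{(N)}$. The density of $\underline{\bf X}_d(t)$, $d\geq2$, is
\begin{equation}\label{lawX}
p_{\underline{\bf X}_d}(\underline{\bf x}_d,t;n)=\frac{\Gamma(\frac{n+1}{2}(d-1)+\frac12)}{\Gamma(\frac{n}{2}(d-1))}\,\frac{(c^2t^2-\|\underline{\bf x}_d\|^2)^{\frac{n}{2}(d-1)-1}}{\pi^{d/2}(ct)^{(n+1)(d-1)-1}},\qquad\|\underline{\bf x}_d\|<ct,
\end{equation}
and the density of $\underline{\bf Y}_d(t)$, $d\geq3$, is
\begin{equation}\label{lawY}
p_{\underline{\bf Y}_d}(\underline{\bf y}_d,t;n)=\frac{\Gamma((n+1)(\frac d2-1)+1)}{\Gamma(n(\frac d2-1))}\,\frac{(c^2t^2-\|\underline{\bf y}_d\|^2)^{n(\frac d2-1)-1}}{\pi^{d/2}(ct)^{2(n+1)(\frac d2-1)}},\qquad\|\underline{\bf y}_d\|<ct.
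\end{equation}
\end{theorem}

\begin{proof}
By \eqref{proj}, the first $d$ coordinates of $ct\,\underline{\bf U}^{(N)}$ have density \eqref{common}. For the two values of $N$ this is \eqref{lawX} and \eqref{lawY}, so only the first assertion needs proof.

The two vectors to be compared are isotropic. An isotropic vector $\underline{\bf Z}$ has its law determined by that of its first coordinate $Z_1$, because $E\,e^{i\langle\underline\alpha_d,\underline{\bf Z}\rangle}=E\,e^{i\|\underline\alpha_d\|Z_1}$. By (a), the first coordinate of \eqref{position}, divided by $ct$, is distributed as
\begin{equation}\label{W}
W=\frac1G\sum_{j=1}^{n+1}G_jV_j,\qquad G=\sum_{j=1}^{n+1}G_j.
\end{equation}
Here the $G_j$ are $Gamma(q)$, the $V_j$ are copies of $V^{(d)}$, and all these variables are independent. We must show that $W$ has the law of $V^{(N)}$.

\medskip
{\it The case $q=d-1$.} Let $A_j,B_j$, $1\leq j\leq n+1$, be independent $Gamma(\frac{d-1}2)$ variables. By (a) and \eqref{split}, the variables $G_j=A_j+B_j$ and $V_j=(A_j-B_j)/(A_j+B_j)$ have the joint law required in \eqref{W}. With this choice
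\[
W=\frac{\sum_jA_j-\sum_jB_j}{\sum_jA_j+\sum_jB_j}.
\]
The sums $\sum_jA_j$ and $\sum_jB_j$ are independent Gamma variables of parameter $\frac{(n+1)(d-1)}2=\frac{N-1}2$. By \eqref{split}, $W$ has the law of $V^{(N)}$.

\medskip
{\it The case $q=\frac d2-1$.} Put $Q=(n+1)q=\frac N2-1$. By (a), $G$ is $Gamma(Q)$ and is independent of $W$, since $W$ is a function of the ratios $G_j/G$ and of the $V_j$. Let $0\leq r<1$, so that $2rv-r^2<1$ whenever $|v|\leq1$. We integrate first over $G$, then use \eqref{W}, and then integrate over each $G_j$:
\begin{equation}\label{chain}
E(1-2rW+r^2)^{-Q}=E\,e^{(2rW-r^2)G}=\prod_{j=1}^{n+1}E\,e^{(2rV_j-r^2)G_j}=\prod_{j=1}^{n+1}E(1-2rV_j+r^2)^{-q}=1.
\end{equation}
The last equality is \eqref{newton} for $k=d$. By \eqref{newton} for $k=N$, we also have $E(1-2rV^{(N)}+r^2)^{-Q}=1$. Multiplying both identities by $(1+r^2)^Q$ and setting $s=2r/(1+r^2)$, we get
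\[
E(1-sW)^{-Q}=E(1-sV^{(N)})^{-Q},\qquad 0\leq s<1.
\]
Both variables lie in $[-1,1]$, so the binomial series can be integrated term by term. Its coefficients are all nonzero, because $Q>0$. Thus $W$ and $V^{(N)}$ have the same moments and, being bounded, the same law.
\end{proof}

\begin{remark}
The proof of Letac and Piccioni (2014) relies on the identity
\[
{}_2F_1\left(\frac q2,\frac{q+1}2;q+1;s^2\right)=\left(\frac2{1+\sqrt{1-s^2}}\right)^q,
\]
which they take from the theory of quadratic transformations. For $q=\frac d2-1$ the left side is $E(1-sV^{(d)})^{-q}$, and the right side is $(1+r^2)^q$. In the variable $r$ the identity is therefore just \eqref{newton}. This change of variable removes the hypergeometric series and its evaluation. The second use of \eqref{newton}, in dimension $N$, removes the calculation of the moments of the flight and their comparison with those of a Beta law. It also explains the value of $N$: the exponents $d-2$ of the $n+1$ Newtonian kernels add up to $N-2$.
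\end{remark}

\begin{remark}
The position is uniform in the ball exactly when $N=d+2$. In $\mathbb{R}^3$ we have $N=2n+3$ for $\underline{\bf X}_3(t)$ and $N=n+3$ for $\underline{\bf Y}_3(t)$. Hence the first flight with $n$ changes of direction has the same law as the second with $2n$. For $1\leq m<d$, the projection of either flight on $\mathbb{R}^m$ is again a projection of $ct\,\underline{\bf U}^{(N)}$. Its density is therefore \eqref{common} with $m$ in place of $d$ and the same $N$.
\end{remark}

The characteristic functions, which are Theorem 1 of De Gregorio and Orsingher (2012) and the starting point of their proof, now come as a consequence. They involve the Bessel function $J_\mu(x)=\sum_{k\geq0}(-1)^k(x/2)^{2k+\mu}/(k!\,\Gamma(k+\mu+1))$.

\begin{theorem}
At $\underline\alpha_d\neq0$ the characteristic function of either flight equals
\begin{equation}\label{cf}
\frac{2^{\mu}\,\Gamma(\mu+1)}{(ct\|\underline\alpha_d\|)^{\mu}}\,J_\mu(ct\|\underline\alpha_d\|),
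\end{equation}
where $\mu=\frac{n+1}2(d-1)-\frac12$ for $\underline{\bf X}_d(t)$ and $\mu=(n+1)(\frac d2-1)$ for $\underline{\bf Y}_d(t)$.
\end{theorem}

\begin{proof}
In both cases $\mu=\frac N2-1$. By Theorem \ref{main} and isotropy, the characteristic function is $E\cos(xV^{(N)})$ with $x=ct\|\underline\alpha_d\|$. By (b), the square of $V^{(N)}$ is $Beta(\frac12,\frac{N-1}2)$, so
\[
E\left(V^{(N)}\right)^{2k}=\frac{\Gamma(k+\frac12)\,\Gamma(\mu+1)}{\Gamma(\frac12)\,\Gamma(k+\mu+1)}=\frac{(2k)!\,\Gamma(\mu+1)}{4^k\,k!\,\Gamma(k+\mu+1)}.
\]
Integrating the cosine series term by term gives \eqref{cf}.
\end{proof}

\section{Unconditional distributions}

For completeness we recover the laws of De Gregorio and Orsingher (2012) for a random number of changes of direction. The summation is theirs, written here for both flights at once. Put $\nu=\frac{d-1}2$ for $\underline{\bf X}_d(t)$ and $\nu=\frac d2-1$ for $\underline{\bf Y}_d(t)$, so that $N=2\nu n+d$. Let $E_{\nu,\beta}(x)=\sum_{k\geq0}x^k/\Gamma(\nu k+\beta)$ be the Mittag-Leffler function. We choose the number of changes of direction according to the fractional Poisson law
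\begin{equation}\label{poisson}
P\{\mathcal N(t)=n\}=\frac1{E_{\nu,\frac d2}(\lambda t)}\,\frac{(\lambda t)^n}{\Gamma(\nu n+\frac d2)},\qquad\lambda>0,\quad n=0,1,\dots,
\end{equation}
and, given $\mathcal N(t)=n$, we run the flight of Section 1.

\begin{theorem}
Under \eqref{poisson} the position has mass $1/(\Gamma(\frac d2)E_{\nu,\frac d2}(\lambda t))$ spread uniformly on the sphere of radius $ct$. Inside this sphere it has density
\begin{equation}\label{uncond}
\frac{\lambda t\,(c^2t^2-\|\underline{\bf x}_d\|^2)^{\nu-1}}{\pi^{d/2}(ct)^{2\nu+d-2}}\,\frac{E_{\nu,\nu}(z)}{E_{\nu,\frac d2}(\lambda t)},\qquad z=\lambda t\left(1-\frac{\|\underline{\bf x}_d\|^2}{c^2t^2}\right)^{\nu}.
\end{equation}
\end{theorem}

\begin{proof}
The singular part comes from $n=0$. For $n\geq1$ the factor $\Gamma(\frac N2)=\Gamma(\nu n+\frac d2)$ cancels in the product of \eqref{common} and \eqref{poisson}. What remains is
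\[
\frac{1}{\pi^{d/2}(ct)^{d-2}(c^2t^2-\|\underline{\bf x}_d\|^2)\,E_{\nu,\frac d2}(\lambda t)}\,\frac{z^n}{\Gamma(\nu n)}.
\]
Since $\sum_{n\geq1}z^n/\Gamma(\nu n)=zE_{\nu,\nu}(z)$, summing over $n$ gives \eqref{uncond}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR} Axler, S., Bourdon, P., Ramey, W. (2001). {\it Harmonic Function Theory}, 2nd edition. Springer, New York.

\bibitem{DO} De Gregorio, A., Orsingher, E. (2012). Flying randomly in $\mathbb{R}^d$ with Dirichlet displacements. {\it Stochastic Processes and their Applications}, 122, 676--713. arXiv:1107.5913.

\bibitem{De} Demni, N. (2009). On generalized Cauchy-Stieltjes transforms of some Beta distributions. arXiv:0902.0054.

\bibitem{Ho} Homei, H. (2016). Randomly weighted averages: a multivariate case. arXiv:1603.00596.

\bibitem{LC} Le Ca\"er, G. (2010). A Pearson random walk with steps of uniform orientation and Dirichlet distributed lengths. {\it Journal of Statistical Physics}, 140, 728--751. arXiv:0912.3500.

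\bibitem{LP} Letac, G., Piccioni, M. (2014). Dirichlet random walks. {\it Journal of Applied Probability}, 51, 1081--1099. arXiv:1310.6279.

\bibitem{OD} Orsingher, E., De Gregorio, A. (2007). Random flights in higher spaces. {\it Journal of Theoretical Probability}, 20, 769--806.

\bibitem{Pe} Pearson, K. (1905). The problem of the random walk. {\it Nature}, 72, 294.

\bibitem{Pi} Pitman, J. (2018). Random weighted averages, partition structures and generalized arcsine laws. arXiv:1804.07896.

\bibitem{Se} Sethuraman, J. (1994). A constructive definition of Dirichlet priors. {\it Statistica Sinica}, 4, 639--650.

\bibitem{St} Stadje, W. (1987). The exact probability distribution of a two-dimensional random walk. {\it Journal of Statistical Physics}, 46, 207--216.

\bibitem{Wa} Watson, G.S. (1956). On the joint distribution of the circular serial correlation coefficients. {\it Biometrika}, 43, 161--168.

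\end{thebibliography}

\end{document}
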